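# Exact divide and conquer reduction of sparse optimization problems to one eighth of the qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum processors hold far fewer qubits than most optimization problems of interest have variables. Schmid, Mohseni and Hartmann found numerically that weighted random 3-regular instances with $n=40$ variables can be treated on about $n/4$ qubits at an approximation ratio of about $99.9\%$. Here we prove that $\lceil0.123\,n\rceil$ qubits suffice for large random 3-regular graphs, and that the exact optimum is retained with high probability. This holds for arbitrary couplings and fields, with polynomial-time preprocessing and decoding. We divide the problem into a ferromagnetic part, solved by a minimum cut, and a few remaining edges. The qubits encode directions for these edges in a code whose length is independent of the unknown ground state. To our knowledge, the best previous guarantee with polynomial classical cost was $n/4$, and the best with exponentially large tables was about $0.14\,n$. We also obtain $\lceil5n/22\rceil$ qubits for every 3-regular graph, an extension to other sparse graphs, and a tunable reduction with a proven approximation ratio.

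## I. Introduction

Many combinatorial problems amount to finding the ground state of an Ising Hamiltonian. A direct quantum encoding spends one qubit on each of the $n$ variables, which puts large instances beyond available hardware. This raises the question of how much of the register can be replaced by efficient classical computation without losing the optimum.

Divide and conquer methods address this question by splitting the interaction graph into communities, and random 3-regular graphs are their usual benchmark. Guerreschi [1] keeps only the boundary spins and reports about $0.58n$ qubits. Schmid, Mohseni and Hartmann [2] keep the community states inside an energy window and iterate. At $n=40$ they report about $0.47n$ qubits with the optimum retained, and about $n/4$ at an approximation ratio of $99.9\%$. Other exact schemes merge spins whose relative orientation can be certified [3]. These qubit counts are empirical.

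Proven bounds can be read off from classical exact algorithms. Fixing a spin and eliminating its three neighbors removes four vertices per bit, which gives $n/4$ qubits for every 3-regular graph [4]. Cutting the graph into small pieces cannot improve on this [5]. Indeed, suppose that deleting a set $S$ from a $d$-regular graph with few short cycles leaves pieces of bounded size. These contain at most $n-|S|+o(n)$ edges, so

$$
\frac{dn}{2}-d|S|\le n-|S|+o(n). \tag{1}
$$

Up to $o(n)$, this forces $|S|\ge n/4$ for $d=3$ and $|S|\ge n/3$ for $d=4$.

Large pieces allow smaller boundaries, at an exponential cost. Gaspers [6] recently proved that 3-regular graphs have pathwidth at most $0.13983n+o(n)$, which bounds the register of a dynamic program with exponentially large tables. Verclytte and Jakubik [7] used his separators to solve weighted MaxCut on these graphs in quantum time $1.0642^n$ and polynomial space.

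Here we divide the problem according to the signs of the couplings. The classical part may then be large and connected, since a ferromagnet in arbitrary fields is solved by a minimum cut. Eq. (1) no longer applies, and we obtain fewer than $n/8$ qubits with a single call to the optimizer.

Several ingredients are known. The use of minimum cuts and gauge transformations is classical [8,9], and linear upper bounds on antiferromagnetic terms appear in local search heuristics [10,11]. Our gauge is a signed version of the Gaussian wave [12,13], which was used for bisections in [13,14] and for pathwidth in [6]. Shortening a random seed by hashing follows [15]. The new step is a distribution of linear bounds that is tight at any prescribed configuration with probability at least $2^{-0.123n}$. It rests on a cancellation: an edge violated by the configuration saves a bit, and this pays for the prediction errors that the same edge causes.

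## II. Approach

We consider a simple graph $G=(\mathcal V,\mathcal E)$ with $n=|\mathcal V|$ and the diagonal Hamiltonian with energies

$$
H(z)=\sum_{uv\in\mathcal E}J_{uv}z_uz_v+\sum_{v\in\mathcal V}h_vz_v,\qquad z\in\{\pm1\}^{\mathcal V}. \tag{2}
$$

The coefficients are arbitrary rationals, so weighted MaxCut and quadratic unconstrained binary optimization are included. We write $E_0$ for the ground state energy and set $\sigma_{uv}=-\operatorname{sign}J_{uv}$, with $\operatorname{sign}0=1$. A configuration *satisfies* the edge $uv$ if $z_uz_v=\sigma_{uv}$ and *violates* it otherwise.

A *reduction to $q$ qubits* is a polynomial-time procedure, possibly randomized, that produces a polynomial-time decoder $D:\{0,1\}^q\to\{\pm1\}^{\mathcal V}$. The reduced problem is

$$
H_{\rm red}=\sum_{x\in\{0,1\}^q}H(D(x))\,|x\rangle\langle x|. \tag{3}
$$

The reduction is *exact* if the lowest eigenvalue of $H_{\rm red}$ is $E_0$. The time limits matter, because unlimited classical computation would make the qubits unnecessary.

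As in [2], we count the qubits on which $H_{\rm red}$ acts. The filtering variational eigensolver [16] used there needs only the energies of measured bit strings, so the decoder can run classically.

### A. Hilbert space reduction

Fix a reference configuration $\tau$, the *gauge*, and call the edges that it violates *red*. In the variables $s_v=\tau_vz_v$, a red edge contributes $+|J_{uv}|s_us_v$ and every other edge contributes $-|J_{uv}|s_us_v$.

An *orientation* $o$ puts an arrow on each red edge. We call it *compatible* with $z$ if no arrow $u\to v$ has $s_u=-1$ and $s_v=+1$. We define

$$
H_o(z)=H(z)+\sum_{u\to v}|J_{uv}|(1-s_u)(1+s_v). \tag{4}
$$

**Theorem 1.** *For every gauge and orientation, $H_o$ can be minimized by one minimum cut. If $o$ is compatible with a ground state of $H$, then every minimizer of $H_o$ is a ground state of $H$.*

The proof is in Appendix A. It therefore suffices to search over orientations. A red edge that $z$ satisfies has $s_u\ne s_v$, and compatibility prescribes its arrow. A red edge that $z$ violates has $s_u=s_v$, and its arrow is free.

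### B. Building the gauge

Let $G$ be 3-regular and fix a radius $r$. Draw independent uniform signs $\xi_u$ and set

$$
X_v=\sum_{\omega}2^{-|\omega|/2}\,\sigma(\omega)\,\xi_{{\rm end}(\omega)},\qquad \tau_v=\operatorname{sign}X_v. \tag{5}
$$

The sum runs over the non-backtracking walks from $v$ of length $0\le|\omega|\le r$, and $\sigma(\omega)$ is the product of the edge signs along $\omega$.

We call $v$ *tree-like* if its ball of radius $r+1$ induces a tree. Appendix B shows that, for large $r$, an edge at such a vertex is red with probability about $0.108$.

### C. Building an optimization problem on the reduced register

One qubit per red edge would require about $0.162n$ qubits. We compress the orientations further.

A *joint* is a tree-like vertex with exactly two red edges. Joints link the red edges into chains, and an unlinked red edge is a chain of length one. We open each closed chain by discarding one of its joints. A joint is a *defect* of $o$ if one of its arrows points in and the other points out.

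We sample orientations chain by chain. The first arrow is uniform. Each later arrow is chosen so that the joint before it is a defect with probability

$$
\varepsilon=5/64,
$$

independently of earlier choices. This takes at most six fair bits per edge, so a seed of $9n$ bits suffices.

Defects are made rare because a compatible orientation has none at a joint whose two red edges are satisfied. Violated edges can force defects, but they also have free arrows. The value of $\varepsilon$ balances these two effects.

**Algorithm 1.**

1. Draw the gauge of Eq. (5) and determine the chains.
2. Draw a uniform binary $9n\times q$ matrix $M$ and a uniform vector $b\in\{0,1\}^{9n}$.
3. To decode $x\in\{0,1\}^q$, run the sampler with seed $Mx+b \pmod 2$. For the resulting orientation $o$, let $D(x)$ be a minimizer of $H_o$ found by a minimum cut.
4. Pass $H_{\rm red}$ to the optimizer and decode its output.

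## III. Results

**Theorem 2.** *There is an absolute constant $r$ with the following property. Let $G$ be a 3-regular graph in which all but at most $10^{-5}n$ vertices are tree-like. For arbitrary couplings and fields, Algorithm 1 with*

$$
q=\lceil0.123\,n\rceil \tag{6}
$$

*is exact with probability $1-e^{-\Omega(n)}$ over its own random choices.*

The proof is in Appendix C. A uniformly random 3-regular graph has a bounded expected number of cycles of each fixed length [17], so it meets the hypothesis with probability tending to one. The couplings may be chosen adversarially after the graph is drawn. The qubit reduction $R=1-q/n$ of [2] is thus asymptotically $87.7\%$.

The affine map in Algorithm 1 scrambles the energy landscape, which may hinder a variational optimizer. At a slightly higher cost, the qubits can be spins of the original problem.

**Theorem 3.** *Under the hypothesis of Theorem 2, one can find in polynomial time a set $S$ such that $H$ is minimized by one minimum cut once the spins in $S$ are fixed. The resulting reduction to $|S|$ qubits is always exact, and $|S|\le0.14n$ with probability $1-e^{-\Omega(n)}$.*

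The underlying constant, $\frac{3}{4\pi}\arccos\frac56$, is that of [6,14]. The compression in Theorem 2 is what takes us below it.

Short cycles can be admitted by a separate branching argument, given in Appendix D.

**Theorem 4.** *Every instance on a 3-regular graph has a deterministic exact reduction to $\lceil5n/22\rceil$ qubits.*

Table I compares these bounds with earlier ones.

| Method | $q/n$ | Accuracy | Scope |
|---|---|---|---|
| Boundary spins [1] | $\approx0.58$ | exact | numerical |
| Energy window [2] | $\approx0.47$ | exact | numerical, $n=40$ |
| Half window [2] | $\approx0.25$ | $\approx99.9\%$ | numerical, $n=40$ |
| Elimination [4] | $0.25$ | exact | all graphs |
| Pathwidth [6] | $\approx0.1398$ | exact | all graphs, exponential tables |
| Theorem 4 | $\approx0.2273$ | exact | all graphs |
| **Theorem 2** | $\mathbf{0.123}$ | **exact** | few short cycles |
| Theorem 6 below | $0.114$ | $99.9\%$ | few short cycles, uniform weights |

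*Table I. Register sizes for 3-regular graphs. Proven bounds omit terms that vanish as $n\to\infty$.*

Theorem 2 also bounds running times. Quantum minimum finding [18] on $H_{\rm red}$ returns a ground state with bounded error in time $2^{q/2}=O(1.0436^n)$. Classical enumeration takes time $O(1.089^n)$. Both bounds omit factors polynomial in the input length. Both algorithms use polynomial space, which in the quantum case includes work qubits for the decoder.

The previous polynomial-space bounds are $1.0642^n$ and $1.133^n$, respectively [6,7]. They hold for all 3-regular graphs, and we know of no better ones for random graphs. As in [7], this comparison is among algorithms polynomial in the bit length of the weights. Recently claimed subexponential algorithms for sparse constraint satisfaction (see Theorem 2.2 of [19]) may be faster for low-precision weights. As far as we know, they do not provide a reduction in the sense of Sec. II.

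## IV. Generalization to other sparse graphs and tunable reduction

A sequence of graphs has *few short cycles* if $|\mathcal E|=O(n)$ and, for each fixed $g$, only $o(n)$ edges lie on cycles of length at most $g$. Random regular graphs and Erdős–Rényi graphs of constant average degree are examples. The cycle rank is $\mu=|\mathcal E|-n+c$, where $c$ is the number of components.

**Theorem 5.** *Instances on graphs with few short cycles have a reduction to $0.246\,\mu+o(n)$ qubits that is exact with probability $1-o(1)$.*

Random 4-regular graphs thus need at most $0.246n+o(n)$ qubits, compared with the limit $n/3$ of Eq. (1).

Qubits can also be traded for accuracy. We delete all couplings with $|J_{uv}|<t$ and apply Theorem 5 to the rest. Let $z'$ be the decoded optimum and $\alpha=H(z')/E_0$ its approximation ratio.

**Theorem 6.** *Consider 3-regular graphs with few short cycles, no fields, and independent couplings uniform on $[-1,1]$, the weight distribution of [2]. For fixed $0\le t<1/2$, with probability $1-o(1)$,*

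$$
\frac qn\le0.123\left[1-3t+\frac{2t^3}{(1-t)^3}\right]+o(1),\qquad
\alpha\ge1-\frac32t^2-o(1). \tag{7}
$$

For large $n$, the choice $t=0.025$ gives $\alpha>99.9\%$ on $0.114n$ qubits, and $t=0.08$ gives $\alpha>99\%$ on $0.094n$ qubits. Both theorems are proved in Appendix E.

## V. Conclusion and Outlook

We have shown that Ising problems on large random 3-regular graphs reduce exactly, in polynomial time, to fewer than $n/8$ qubits. This is less than half the fraction at which [2] obtained approximate solutions. It is also below the best known pathwidth bound for these graphs.

The result is asymptotic. The radius $r$ is large and has not been optimized, so Theorem 2 says nothing at $n=40$. At that size Theorem 4 gives ten qubits with the exact optimum, as the elimination rule of [4] already does. The reduced Hamiltonian is in general not a sum of few-body terms, and we make no claim about how quickly a variational optimizer finds its minimum.

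It remains open whether $n/8$ can be reached on all 3-regular graphs, and whether the method extends directly to higher-order interactions. Correlating the arrows of neighboring chains may lower the constant further.

## Appendix A: Proof of Theorem 1

For each arrow $u\to v$,

$$
s_us_v+(1-s_u)(1+s_v)=1-s_u+s_v.
$$

Hence all quadratic terms of $H_o$ are ferromagnetic in $s$. Up to a constant, each costs $2|J_{uv}|$ if $s_u\ne s_v$ and nothing otherwise. Each linear term is a ferromagnetic coupling to one of two terminal spins fixed at $+1$ and $-1$. Minimizing $H_o$ is therefore a minimum cut problem with nonnegative capacities [8].

By Eq. (4), $H_o\ge H$, with equality at every configuration compatible with $o$. If $z$ minimizes $H_o$ and $z^*$ is a compatible ground state, then

$$
H(z)\le H_o(z)\le H_o(z^*)=E_0.\qquad\square
$$

## Appendix B: Statistics of the gauge

Put $\theta_1=\arccos\frac{2\sqrt2}{3}$ and $\theta_2=\arccos\frac56$, and let

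$$
p_1=\frac{\theta_1}{\pi}=0.108173\ldots,\qquad
p_2=\frac{2\theta_1-\theta_2}{2\pi}=0.014958\ldots
$$

**Lemma 1.** *At a tree-like vertex, the probabilities that one given edge, two given edges, and all three edges are red tend to $p_1$, $p_2$ and $0$ as $r\to\infty$. The convergence is uniform in the graph, the signs and the vertex.*

*Proof.* Let $v$ be tree-like. For $u$ in its ball, let $\sigma_u$ be the product of the signs on the path from $v$ to $u$. The variables $\sigma_u\xi_u$ are independent uniform signs. For $w$ equal or adjacent to $v$,

$$
Y_w:=\sigma_wX_w=\sum_u a_w(u)\,\sigma_u\xi_u,\qquad
a_w(u)=2^{-d(w,u)/2}\,\mathbf 1[d(w,u)\le r].
$$

The joint law of these four variables depends only on $r$. If none vanishes, the edge $vw$ is red exactly when $Y_vY_w<0$.

There are $3\cdot2^{k-1}$ vertices at distance $k\ge1$ in the tree, so $\|a_w\|^2=1+3r/2$. The function

$$
\sum_{w\sim v}a_w-2\sqrt2\,a_v
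$$

vanishes except at distances $0$, $r$ and $r+1$ from $v$. There it equals $-1/\sqrt2$, $-\sqrt2\cdot2^{-r/2}$ and $2^{-r/2}$, so its squared norm is $13/2$.

The normalized vectors therefore satisfy $\sum_{w\sim v}\hat a_w=2\sqrt2\,\hat a_v+o(1)$. Let $\rho_1$ be the correlation between $Y_v$ and a neighbor, and $\rho_2$ that between two neighbors. The inner product with $\hat a_v$ gives $3\rho_1\to2\sqrt2$. The squared norm gives $3+6\rho_2\to8$, so $\rho_2\to5/6$.

All normalized coefficients are at most $(1+3r/2)^{-1/2}$. By the Lindeberg central limit theorem, the normalized $Y_w$ converge jointly to standard Gaussians with these correlations. In particular, the probability that one of them vanishes tends to zero.

In the limit $\sum_{w\sim v}Y_w=2\sqrt2\,Y_v$, which excludes three red edges. Standard Gaussians with correlation $\rho$ have opposite signs with probability $\arccos(\rho)/\pi$, which gives $p_1$. Finally, exactly one of $vw$ and $vw'$ is red when $Y_wY_{w'}<0$. Hence $2p_1-2p_2=\theta_2/\pi$. $\square$

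## Appendix C: Proof of the qubit bounds

### 1. Compressed register: proof of Theorem 2

Fix a configuration $z$ before any random choice is made. Let $y_e=1$ if $z$ violates $e$, and $y_e=0$ otherwise. Define

$$
A=\log_2(2-2\varepsilon)=0.88264\ldots,\qquad
B=\log_2\frac{1-\varepsilon}{\varepsilon}=3.56071\ldots
$$

**Lemma 2.** *Fix a gauge with red edges $\mathcal R$ and retained joints $\mathcal K$, and let $e_v,e'_v$ be the red edges at a joint $v$. The probability $P_z$ that the sampled orientation is compatible with $z$ satisfies*

$$
-\log_2P_z\le\sum_{e\in\mathcal R}(1-y_e)-A|\mathcal K|+\frac B2\sum_{v\in\mathcal K}(y_{e_v}+y_{e'_v}). \tag{C1}
$$

*Proof.* There are $|\mathcal R|-|\mathcal K|$ chains. An orientation with $k(o)$ defects is thus sampled with probability

$$
P(o)=2^{-(|\mathcal R|-|\mathcal K|)}(1-\varepsilon)^{|\mathcal K|-k(o)}\varepsilon^{k(o)}
=2^{-|\mathcal R|+A|\mathcal K|-Bk(o)}.
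$$

There are $2^f$ compatible orientations, where $f=\sum_{e\in\mathcal R}y_e$. Let $\langle\cdot\rangle$ denote the uniform average over them. Concavity of the logarithm gives

$$
\log_2P_z=f+\log_2\langle P\rangle\ge f-|\mathcal R|+A|\mathcal K|-B\langle k\rangle .
$$

If $z$ satisfies both red edges at a joint $v$, then both arrows point out when $s_v=+1$ and both point in when $s_v=-1$. Such a joint is never a defect. Otherwise at least one of its arrows is free, and it is a defect with probability $1/2$. Hence $\langle k\rangle\le\frac12\sum_{v\in\mathcal K}(y_{e_v}+y_{e'_v})$. $\square$

We now distribute the bound (C1) over the vertices. Let

$$
\Lambda_v=\frac12\sum_{e\in\mathcal R,\,e\ni v}(1-y_e)
+\mathbf 1[v\text{ is a joint}]\Big(-A+\frac B2(y_{e_v}+y_{e'_v})\Big),
$$

where discarded joints also count as joints. Closed chains are vertex-disjoint cycles through tree-like vertices, so each is longer than $2r$. At most $n/(2r)$ joints are discarded, and including one lowers the sum by at most $A<1$. Therefore

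$$
-\log_2P_z\le\sum_v\Lambda_v+\frac{n}{2r}. \tag{C2}
$$

Next we average over the gauge. By Lemma 1, a tree-like vertex is a joint with limiting probability $3p_2$. It is a joint with a given incident edge red with limiting probability $2p_2$. Up to an error that vanishes uniformly as $r\to\infty$,

$$
\mathbb E\Lambda_v=\Big(\frac32p_1-3Ap_2\Big)-\Big(\frac{p_1}{2}-Bp_2\Big)\sum_{e\ni v}y_e. \tag{C3}
$$

Since $p_1/2>0.0540$ and $Bp_2<0.0533$, the term that depends on $z$ can only lower the mean. This is the cancellation announced in the introduction. The remaining term is

$$
\frac32p_1-3Ap_2<0.162261-0.039609<0.12266 .
$$

Fix $r$ so that the error in Eq. (C3) plus $1/(2r)$ is below $4\cdot10^{-5}$. Vertices that are not tree-like have $\Lambda_v\le3/2$. The right side of Eq. (C2) then has mean at most $0.12272n$.

Each sign $\xi_u$ affects a bounded number of the bounded terms $\Lambda_v$. By the bounded differences inequality [20],

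$$
P_z\ge2^{-0.1228n} \tag{C4}
$$

with probability $1-e^{-\Omega(n)}$ over the gauge.

Fix a gauge satisfying Eq. (C4). The seeds $Mx+b$ are uniform and pairwise independent. Let $N$ count the strings $x$ whose orientation is compatible with $z$. Then $\mathbb EN=2^qP_z\ge2^{0.0002n}$ and $\operatorname{Var}N\le\mathbb EN$. Chebyshev's inequality gives

$$
\Pr(N=0)\le2^{-0.0002n}.
$$

Taking $z$ to be a ground state and applying Theorem 1 proves exactness. Since $r$ is a constant and $X_v\in\mathbb Q(\sqrt2)$, the preprocessing and the decoder run in polynomial time with exact arithmetic. $\square$

### 2. Spin register: proof of Theorem 3

Put into $S$ every vertex that is not tree-like or has three red edges. The red edges not yet covered form disjoint paths and cycles, and the cycles are longer than $2r$. Cover a path on $k$ vertices with $\lfloor k/2\rfloor$ of them and a cycle with $\lceil k/2\rceil$, and add these vertices to $S$. The rounding costs at most $n/(4r)$.

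A tree-like vertex meets a red edge with limiting probability $3p_1-3p_2$. Up to an error that vanishes as $r\to\infty$, the resulting bound on $|S|/n$ has mean at most

$$
\frac32(p_1-p_2)+10^{-5}=\frac{3\theta_2}{4\pi}+10^{-5}<0.13984 .
$$

Enlarging $r$ if necessary and using bounded differences gives $|S|\le0.14n$ with probability $1-e^{-\Omega(n)}$.

Every red edge meets $S$. Fixing the spins in $S$ therefore leaves a ferromagnet with fields in the variables $s$. $\square$

## Appendix D: Proof of Theorem 4

We combine the elimination rules of [4] with branching on the heaviest term.

*Simplification.* A vertex of degree at most two is eliminated by minimizing over its spin. The result is a function of at most two spins and is again of the form (2). Parallel couplings are added, and edges of weight zero are kept. Components equal to $K_4$ are solved directly.

Repeating these steps leaves a simple 3-regular graph without $K_4$ components, possibly empty. Degrees never increase, so every neighbor of a fixed spin disappears. The coefficients keep polynomial bit length.

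Put $\lambda=0.73$. For each nonempty simplified instance we list partial assignments, at least one of which extends to a ground state. We show that, if assignment $i$ followed by simplification removes $d_i$ vertices, then

$$
\sum_i\lambda^{d_i/2}\le1. \tag{D1}
$$

*Girth at most five.* Take a shortest cycle $C$ and a vertex $w\notin C$ adjacent to it. Fix $w$ and simplify. The number of removed vertices is even and at least four.

Suppose it is exactly four. Then only the three neighbors of $w$ are eliminated, and these eliminations lower the edge count by exactly three. None of the three is isolated when eliminated. Otherwise they would contain a whole component of $G-w$, necessarily a triangle, which would form a $K_4$ with $w$.

Each elimination thus lowers the edge count by exactly one, and no parallel edges arise. Consequently $C$ survives as a strictly shorter cycle, and we repeat the step. No cycle is shorter than three, so for some $j\le3$, fixing $j$ spins removes at least $4j+2$ vertices. We list all $2^j$ assignments. Eq. (D1) holds because $2^j\lambda^{2j+1}<0.89$.

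*Girth at least six.* Fixing a subtree with $k$ vertices and diameter at most three removes at least $2k+2$ vertices, since its $k+2$ outside neighbors are distinct.

Each vertex carries four terms: three couplings and a field. The field is satisfied if $z_v=-\operatorname{sign}h_v$. Let $T$ be a term of largest absolute weight $a$ in the whole instance. Either some ground state satisfies $T$, or all ground states violate it.

In the second case, consider a ground state and a vertex $u$ of $T$. Flipping $u$ satisfies $T$, so it strictly raises the energy. The satisfied weight at $u$ therefore exceeds the violated weight. Let the other three terms at $u$ have absolute weights $a_1\ge a_2\ge a_3$. If one of the first two were violated, the violated weight would be at least $a+a_2$ and the satisfied weight at most $a_1+a_3$. This is a contradiction, so both are satisfied.

We list the assignments for both cases.

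- If $T$ is a field, satisfying it fixes one spin. In the second case a path of three spins is fixed. The sum in Eq. (D1) is at most $\lambda^2+\lambda^4<0.82$.
- If $T$ is a coupling, satisfying it gives two assignments of two spins, contributing at most $2\lambda^3$. In the second case four further terms are forced. If all four are couplings, they determine a subtree of six spins up to a common sign, and the total is at most $2\lambda^3+2\lambda^7<0.999$. If one is a field, they determine a path of four spins uniquely, and the total is at most $2\lambda^3+\lambda^5<0.99$.

*Decoding.* Give an instance with $n$ vertices an interval of $\lfloor\lambda^{-n/2}\rfloor$ integers. By Eq. (D1), the intervals of its branches fit disjointly inside it. The decoder reads $x$ as an integer, descends through the intervals containing it, and undoes the eliminations. Unused integers decode to an arbitrary configuration.

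This takes polynomial time, and some $x$ yields a ground state. Since $\lambda^{11}>2^{-5}$, we have $\lambda^{-n/2}\le2^{5n/22}$. $\square$

## Appendix E: Proof of the generalizations

### 1. Sparse graphs: proof of Theorem 5

Eliminate vertices of degree at most two as in Appendix D. The remaining graph $K$ has cycle rank at most $\mu$, and its edges can be represented by internally disjoint paths of $G$.

Replace each vertex of degree $d\ge4$ by a path of $d-2$ copies of degree three, and put its field on one copy. Join the copies by ferromagnetic couplings stronger than the total absolute weight of the instance on $K$. All copies then agree in every ground state. The resulting equivalent instance is 3-regular and has

$$
n'=\sum_{v\in K}(\deg v-2)\le2\mu
$$

vertices.

A vertex that is not tree-like has a cycle of length at most $2r+3$ in its ball. After the copies are contracted, the remaining edges of this cycle contain a cycle of $K$. For any fixed $L$, the latter either has an edge representing a path longer than $L$, or represents a cycle of $G$ of length at most $(2r+3)L$.

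At most $|\mathcal E|/L+o(n)$ edges of $K$ represent such long paths or lie on such cycles. Each belongs to a bounded number of balls. As $L$ is arbitrary, only $o(n)$ vertices are not tree-like.

If they number at most $10^{-5}n'$ and $n'\ge\sqrt n$, we apply Theorem 2. Otherwise $n'=o(n)$, and we keep one qubit per remaining spin. $\square$

### 2. Tunable reduction: proof of Theorem 6

All estimates hold with probability $1-o(1)$, by concentration for independent bounded variables. Rounding the couplings to polynomial precision does not affect them.

The retained graph has $\frac32(1-t)n+o(n)$ edges. On the infinite 3-regular tree, the retained branch behind a given edge is finite with probability $\phi$, the smallest solution of $\phi=t+(1-t)\phi^2$. Thus $\phi=t/(1-t)$, and a vertex lies in a finite component with probability $\phi^3$.

For each fixed $L$, the retained graph therefore has at most $\phi^3n+n/L+o(n)$ components. Hence

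$$
\mu\le\Big(\frac12-\frac32t+\phi^3\Big)n+o(n),
$$

and Theorem 5 gives the qubit bound.

Write $H=H'+H''$, where $H''$ contains the deleted couplings. Their total absolute weight is $\frac34t^2n+o(n)$. Since $z'$ minimizes $H'$,

$$
E_0\ge H'(z')-\frac34t^2n-o(n).
$$

The signs of the deleted couplings are independent of $z'$, so $H''(z')=o(n)$. It follows that $H(z')-E_0\le\frac34t^2n+o(n)$.

Finally, choose a maximal spanning forest of $G$ independently of the couplings. It has $n-o(n)$ edges, because $G$ is 3-regular with few short cycles. A configuration satisfying the forest receives energy $-n/2+o(n)$ from it and $o(n)$ from the other edges, whose signs are independent. Thus $|E_0|\ge n/2-o(n)$, and

$$
\alpha=1-\frac{H(z')-E_0}{|E_0|}\ge1-\frac32t^2-o(1).\qquad\square
$$
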